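\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\newcommand{\hub}{\mathrm{hub}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp Moderate Deviations in Cycle Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the leading term in the exponent for the lower tail of odd cycle
counts in $\calG(n,m)$, at every fixed edge density $p\in(0,1)$ and for every
deficit $t^k$ in $k$-cycle density with $n^{-1}\ll t^k\ll1$. Neeman, Radin and
Sadun found this term for $p\ge\frac12$, and for triangles only when
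$t^3\gg n^{-3/4}$. We show that the triangle tail has a first-order transition
at a specific multiple of $n^{-3/4}$, where the share of the deficit carried by
outlying eigenvalues jumps from zero to one half. For $p<\frac12$ the
coefficient in the exponent solves a variational problem. We bound it for all
$p$ and evaluate it on an interval below $\frac12$. We also evaluate the
corresponding coefficient for the smallest eigenvalue, for all $p$.
\end{abstract}

\maketitle

\section{Introduction}

We determine the logarithmic asymptotics of the probability that a uniformly
random graph with $n$ vertices and $m=p\binom n2+O(1)$ edges has moderately
fewer odd cycles than expected. For instance, let $\tau_3$ be the triangle
density and $q=1-p$. We prove (Theorem~\ref{thm:tri}) that for every fixed
$p\in(0,1)$ and $n^{-1}\ll t^3\ll1$,
\begin{equation}\label{eq:R}
 -\ln\Pr(\tau_3\le p^3-t^3)\sim
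 R:=\min_{0\le b\le1}\Big\{(1-b)^2\frac{t^6n^3}{12p^3q^3}
      +\gamma_3\,b^{2/3}t^2n^2\Big\},
\end{equation}
where $\gamma_3=\gamma_3(p)$ is defined in~\eqref{eq:gamma}. A fraction $b$ of
the deficit comes from outlying eigenvalues of the centered adjacency matrix,
and the rest from a Gaussian fluctuation of its bulk.

The main theorem of Neeman, Radin and Sadun~\cite{NRS} is the case
$p\ge\frac12$, $t^3\gg n^{-3/4}$ of~\eqref{eq:R}, together with its analogue
for longer odd cycles. We go beyond it in two directions.

The first is the size of the deviation. For $n^{-1}\ll t^3=O(n^{-3/4})$ the
exponent was known only up to a constant factor, by~\cite{NRS} and the later
work of Alvarado, Dias do Couto and Griffiths~\cite{ADG}. The minimizer
in~\eqref{eq:R} jumps from $0$ to $\frac12$ as $t$ grows; for $p=\frac12$ this
happens at $t^3=\frac14n^{-3/4}$. This is the sharp change conjectured
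in~\cite{NRS}.

The second is the edge density. For $p<\frac12$, the bounds in~\cite{NRS} on
the coefficient of $t^2n^2$ do not match. We show that the coefficient exists
and lies strictly between those bounds. For $p$ in an interval below $\frac12$
we compute it. The optimal strategy there is a hub: a small set of vertices
joined with density $q$ to a much larger set, inside which the density is
lowered slightly. We expect the resulting formula to hold for all $p<\frac12$.
We prove this for the smallest eigenvalue, but not for cycles.

\section{Context and references}

We write $f\ll g$ for $f=o(g)$ and $f\sim g$ for $f/g\to1$. For random
quantities, $O(\cdot)$ and $o(\cdot)$ are meant in probability. The operator,
Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_r$.
The all-ones vector is $\one$, and $J=\one\one^T$. The letters $c,C$ denote
positive constants that may change from line to line.

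\subsection{Related work on random graphs}

For $n^{-3/2}\ll t^3\ll n^{-1}$, Goldschmidt, Griffiths and Scott~\cite{GGS}
showed that the exponent is asymptotic to $t^6n^3/(12p^3q^2(1+2p))$. It is
suggested in~\cite[Section~2]{NRS} that this stays sharp up to $n^{-3/4}$. The
order is right~\cite{ADG}, but~\eqref{eq:R} shows that the constant is larger
by the factor $(1+2p)/q$. The reason is that the degrees account for part of
the variance, but can lower $\tau_3$ by only $O(1/n)$. Our lower bound, like
that of~\cite{ADG}, favors pairs whose centered codegree is small.

The quantity $\gamma_3$ also arises for entropy-maximizing graphons with
triangle density just below $p^3$. The case $p>\frac12$ is solved
in~\cite{NRS2}. For $p<(3-\sqrt3)/6$, tripodal graphons that give
$\gamma_3<1/(4pq)$ were found in~\cite{NRS3} and studied numerically by DiCarlo
and Sadun~\cite{DS}, who anticipated a connection with moderate deviations. Our
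way of planting a matrix while keeping the degrees constant is theirs. The
lower tail of triangles in sparse $\calG(n,p)$, a different problem, was
recently solved by Huang and Li~\cite{HL}.

\subsection{Related work on random matrices}

Large deviations of an extreme eigenvalue at scale $\sqrt n$ are treated
in~\cite{AGH,CDG}. At larger scales,~\cite{NRS} finds the rate for the smallest
eigenvalue when $p\ge\frac12$. For $p<\frac12$ it uses a test vector with two
values to beat the Gaussian rate; our hub is an optimized form of that example.
Covering an event by convex sets built from low-rank matrices is an idea of
Cook and Dembo~\cite{CD}.

We use two standard inequalities for a vector $z$ with independent, centered
coordinates in $[-1,1]$. Talagrand's inequality~\cite{Tal} gives
$\E\exp(c(F(z)-\E F(z))^2)\le2$ for convex $1$-Lipschitz $F$. The
Hanson--Wright inequality~\cite{RV} gives
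\[
 \Pr\big(|\inr z{Bz}-\E\inr z{Bz}|>s\big)
 \le2\exp\big(-c\min\{s^2/\|B\|_F^2,\ s/\|B\|\}\big).
\]

\section{Cycle counts}

Fix $p\in(0,1)$, and let $A$ be the adjacency matrix of $\calG(n,m)$ with
$m=p\binom n2+O(1)$. The density $\tau_k$ is the proportion of ordered
$k$-tuples of distinct vertices that form a cycle, so
$\tau_k=n^{-k}\tr A^k+O(1/n)$. Put $X=A-pJ+p\,\mathrm{Id}$. Eigenvalues are
listed in non-increasing order. For $s\in[-p,q]$ let
\[
 I(s)=(p+s)\ln\frac{p+s}p+(q-s)\ln\frac{q-s}q,\qquad
 L=\frac{\ln(q/p)}{q-p},\qquad \rho=\frac1{2pqL},
\]
with $L=2$ if $p=\frac12$. Then $I(s)\ge Ls^2\ge2s^2$, and $I(s)=Ls^2$ at
$s=q-p$ (see~\cite{NRS}). For a symmetric matrix $W$ with entries in $[-p,q]$,
set $I(W)=\frac12\sum_{i,j}I(W_{ij})$. For odd $k\ge3$ define
\begin{equation}\label{eq:gamma}
 \gamma_k=\inf_{\tr W^k<0}\frac{I(W)}{(-\tr W^k)^{2/k}},\qquad
 \gamma_\infty=\inf_{\lambda_{\min}(W)<0}\frac{I(W)}{\lambda_{\min}(W)^2},
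\end{equation}
where $W$ ranges over such matrices of all sizes.

\begin{theorem}\label{thm:tri}
If $0<p<1$ and $n^{-1}\ll t^3\ll1$, then~\eqref{eq:R} holds.

Moreover, let $x_c=2^{10/3}p^3q^3\gamma_3$, suppose that
$t^4n\to x\in[0,\infty]$, and condition on $\tau_3\le p^3-t^3$. If $x<x_c$ then
$\|X\|=o(tn)$. If $x>x_c$ then $\lambda_n(X)\le-ctn$ with high probability. If
$x>x_c$ and $p\ge\frac12$, then
\[
 \lambda_n(X)=-(b_*^{1/3}+o(1))\,tn
\]
and all other eigenvalues of $X$ are $o(tn)$. Here $b_*\in(\frac12,1]$ solves
$b_*^{1/3}(1-b_*)=4p^3q^3\gamma_3/x$.
\end{theorem}

\begin{theorem}\label{thm:long}
Let $0<p<1$. If $k\ge5$ is odd and $n^{-1}\ll t^k\ll1$, then
\[
 -\ln\Pr(\tau_k\le p^k-t^k)\sim\gamma_kt^2n^2 .
\]
If $n^{-1/2}\ll t\ll1$, then $-\ln\Pr(\lambda_n(A)\le-tn)\sim\gamma_\infty t^2n^2$.
\end{theorem}

For $p\ge\frac12$ all of these constants equal $L/2$, in agreement
with~\cite{NRS}. Indeed, $I(W)\ge\frac L2\|W\|_F^2$, and the $1\times1$ matrix
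$(q-p)$ is optimal (for $p=\frac12$, let the entry tend to $0$). For
$p<\frac12$ define
\[
 \gamma_k^{\hub}=\frac L2\min_{0\le\omega<1}
 \frac{\rho(1-\omega)^2+2\omega}{(1-\omega^k)^{2/k}};
 \qquad\text{in particular}\quad
 \gamma_3^{\hub}=\frac L2(3\rho-2)^{1/3}.
\]

\begin{theorem}\label{thm:const}
Let $0<p<\frac12$.
\begin{enumerate}
\item[(a)] $\gamma_\infty=\frac L2(2-\rho^{-1})=L(1-pqL)$.
\item[(b)] For every odd $k\ge3$,
 $\ \frac L2<\frac L2(2-\rho^{-1})^{1-2/k}\le\gamma_k\le\gamma_k^{\hub}<\frac1{4pq}$.
\item[(c)] There is $p_0<\frac12$ such that $\gamma_k=\gamma_k^{\hub}$ for all
 $p_0\le p<\frac12$ and all odd $k\ge3$.
\end{enumerate}
\end{theorem}

Both bounds on $\gamma_k$ in (b) tend to $\gamma_\infty$ as $k\to\infty$. We
have not tried to optimize $p_0$.

Throughout the proofs we write
\[
 h=tn,\qquad \Gamma=\frac{h^6}{12p^3q^3n^3},\qquad\text{so that}\quad
 R=\min_{0\le b\le1}\{(1-b)^2\Gamma+\gamma_3b^{2/3}h^2\}.
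\]
For triangles we have $h^3\gg n^2$, and $R=\Theta(\min\{\Gamma,h^2\})\gg n$.

\subsection{Centering the matrix}

\begin{lemma}\label{lem:center}
For odd $k$, every graph with $m$ edges has
$\tau_k\ge p^k+n^{-k}\tr X^k-O(1/n)$. Also $\lambda_n(A)\ge\lambda_n(X)-p$.
\end{lemma}

\begin{proof}
Let $e=\one/\sqrt n$, so that $\inr e{Xe}=O(1/n)$. Since $k-1$ is even,
Jensen's inequality gives
\[
 \frac d{ds}\tr(X+see^T)^k=k\inr e{(X+see^T)^{k-1}e}\ge k(\inr e{Xe}+s)^{k-1}.
\]
Integrate over $0\le s\le pn$, and use $X+pJ=A+p\,\mathrm{Id}$ and
$\tr(A+p\,\mathrm{Id})^k=\tr A^k+O(n^{k-1})$. The second claim holds because
$J$ is positive semidefinite.
\end{proof}

\section{Upper bound}

Let $P$ be the law of $\calG(n,p)$. It gives probability $\Omega(1/n)$ to
having exactly $m$ edges. By Lemma~\ref{lem:center}, it is therefore enough to
bound the $P$-probabilities of the events $\tr X^k\le-(1-o(1))h^k$ and
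$\lambda_n(X)\le-h+p$. For a matrix $W$ with zero diagonal, let $Q_W$ be the
law with independent edges of probabilities $p+W_{ij}$.

\subsection{Covering by convex sets}

We need one estimate from~\cite[Section~7.2]{NRS}, which comes from Hoeffding's
inequality and a net of low-rank matrices. There are constants $K_0,c>0$ such
that, for $u\gg n$,
\begin{equation}\label{eq:tail}
 P\Big(\sum_{i:\,\lambda_i(X)^2>K_0n}\lambda_i(X)^2\ge u\Big)\le e^{-cu}.
\end{equation}

\begin{proposition}\label{prop:cover}
Fix $M\ge1$ and $0<\epsilon<1$, and let $h\gg\sqrt n$. There are $e^{O(n)}$
pairs $(\calC,W)$, where $\calC$ is a set of matrices and $W$ has zero
diagonal, with the following properties.
\begin{enumerate}
\item[(i)] $\|W\|_F^2\le I(W)\le Mh^2$, and $\|Y-W\|\le4\epsilon h$ for all
 $Y\in\calC$.
\item[(ii)] $P(X=Y)\le e^{-I(W)}Q_W(X=Y)$ for all $Y\in\calC$.
\item[(iii)] Outside an event of $P$-probability at most $2e^{-cMh^2}$, the
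 matrix $X$ lies in one of the sets $\calC$ and $\|X\|_4^4\le K_0n^3+M^2h^4$.
 Here $c$ does not depend on $M$ or $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply~\eqref{eq:tail} with $u=Mh^2$. Off that event, the bound on $\|X\|_4$
holds because $\|X\|_F\le n$. Furthermore, the spectral part of $X$ with
eigenvalues larger than $\epsilon h$ in modulus has rank at most $M/\epsilon^2$
and Frobenius norm at most $\sqrt Mh$. Symmetric matrices with these two
properties have an $\epsilon h$-net of size $e^{O(n)}$. For each $Y_0$ in the
net, let $\calC$ be the set of symmetric matrices $Y$ with zero diagonal,
entries in $[-p,q]$, and $\|Y-Y_0\|\le2\epsilon h$. These sets are compact and
convex, and one of them contains $X$. For non-empty $\calC$, let $W$ minimize
$I$ on $\calC$.

Property (ii) is Csisz\'ar's projection inequality~\cite{Cs}, whose proof we
recall. Let $Y\in\calC$ be a possible value of $X$. The derivative of $I$ at
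$W$ in the direction $Y-W$ is non-negative. Hence $Y_e=W_e$ for every pair $e$
with $W_e\in\{-p,q\}$, since otherwise that derivative would be $-\infty$.
Summing over the remaining pairs,
\[
 \ln\frac{Q_W(X=Y)}{P(X=Y)}=I(W)+\sum_eI'(W_e)(Y_e-W_e)\ge I(W).
\]
Finally, discard the pairs with $I(W)>Mh^2$. By (ii), their sets have total
probability at most $e^{-Mh^2+O(n)}$.
\end{proof}

We fix $M$ so large that the probability in (iii) is negligible compared with
the bounds being proved. From now on the constants $C$ may depend on $M$, but
not on $\epsilon$.

\subsection{The upper bounds in Theorem~\ref{thm:long}}

Suppose that $X\in\calC$, and write $Z=X-W$. If $\lambda_n(X)\le-h+p$, then
$\lambda_{\min}(W)\le-(1-5\epsilon)h$, and so
$I(W)\ge\gamma_\infty(1-5\epsilon)^2h^2$.

If $k\ge5$ and $t^k\gg1/n$, then $h^4\gg n^3$. Thus $\|Z\|_4\le Ch$ by (i) and
(iii), and
\[
 \|Z\|_k\le\|Z\|^{1-4/k}\|Z\|_4^{4/k}\le C\epsilon^{1/5}h .
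\]
H\"older's inequality gives $|\tr X^k-\tr W^k|\le C\epsilon^{1/5}h^k$. So
$\tr X^k\le-(1-o(1))h^k$ forces $I(W)\ge\gamma_k(1-C\epsilon^{1/5})h^2$.

In both cases $P(X\in\calC)\le e^{-I(W)}$ by (ii). Sum over the
$e^{O(n)}=e^{o(h^2)}$ sets and let $\epsilon\to0$.

\subsection{The contribution of the bulk}

For triangles the term $\tr Z^3$ is not negligible. We first prove a form of
the Hanson--Wright inequality with the sharp variance.

\begin{lemma}\label{lem:quad}
For every $\eta>0$ there is $\epsilon_0>0$ with the following property. Let $z$
have independent centered coordinates in $[-1,1]$ with variances $v_i$. If $B$
is symmetric with zero diagonal and $\|B\|\le\epsilon_0$, then
\[
 \ln\E e^{\inr z{Bz}}\le1+\sum_{i,j}(v_iv_j+\eta)B_{ij}^2 .
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ let $\psi(\theta)=\ln\E e^{\theta\inr z{Bz}}$, and let
$\E_\theta$ refer to the corresponding tilted law. Put $y=Bz$, and let
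$\Lambda_j$ be the cumulant-generating function of $z_j$. Conditioning on all
coordinates but the $j$th gives
\[
 \psi'(\theta)=\sum_j\E_\theta\big[y_j\Lambda_j'(2\theta y_j)\big].
\]
Since $0\le\Lambda_j''\le1$ and $|\Lambda_j'''|\le2$, we have
$y_j\Lambda_j'(2\theta y_j)\le2\theta(v_jy_j^2+\min\{2|y_j|^3,y_j^2\})$. Hence,
for any $\zeta\in(0,1)$,
\[
 \psi'(\theta)\le2\theta\,\E_\theta F^2,\qquad
 F(z)^2:=\sum_j(v_j+4\zeta)y_j^2+4\sum_j(|y_j|-\zeta)_+^2 .
\]
The function $F\ge0$ is convex and $3\|B\|$-Lipschitz. The tilted law has
relative entropy $\theta\psi'-\psi\le\psi'$ with respect to the original one.
Talagrand's inequality and the variational formula for relative entropy
therefore give $\E_\theta(F-\E F)^2\le C\|B\|^2(1+\psi')$. It follows that
\begin{equation}\label{eq:psi}
 \psi'(\theta)\le2\theta\big[(1+\zeta)\E F^2+C\zeta^{-1}\|B\|^2(1+\psi'(\theta))\big].
\end{equation}
Next, $(|y_j|-\zeta)_+^2\le y_j^4/\zeta^2$ and
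$\E y_j^4\le3\|B\|^2\sum_iB_{ij}^2$, so
\[
 \E F^2\le\sum_{i,j}\big(v_iv_j+4\zeta+12\|B\|^2/\zeta^2\big)B_{ij}^2 .
\]
Choose $\zeta$ small and then $\epsilon_0$ small, solve~\eqref{eq:psi} for
$\psi'$, and integrate over $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:bulk}
Let $W$ have zero diagonal and $\|W\|_F=o(n)$, and put $Z=X-W$. Let
$\eta\in(0,1)$, and take $\epsilon_0$ from Lemma~\ref{lem:quad}. For large $n$
and all $r,s>0$,
\[
 Q_W(\tr Z^3\le-s,\ \|Z\|\le r)\le
 \exp\Big(n-\min\Big\{\frac{s^2}{12(p^3q^3+3\eta)n^3},\frac{\epsilon_0s}{6r}\Big\}\Big)
 +e^{-c_\eta n^2}.
\]
\end{proposition}

\begin{proof}
Let $Z^{(l)}$ be the principal submatrix on $\{1,\dots,l-1\}$, and let
$z_l=(Z_{il})_{i<l}$. Then $\tr Z^3=3\sum_l\inr{z_l}{Z^{(l)}z_l}$ and
$\|Z^{(l)}\|\le\|Z\|$. Write $v_{ij}$ for the variance of $Z_{ij}$, and set
\[
 V=\sum_l\sum_{i,j<l}(v_{il}v_{jl}+\eta)Z_{ij}^2 .
\]
Expose the vertices one at a time, and apply Lemma~\ref{lem:quad} with
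$B=-3\theta Z^{(l)}$ as long as $\|Z^{(l)}\|\le r$. For
$0\le\theta\le\epsilon_0/(3r)$ this gives
\[
 \E\big[\exp(-\theta\tr Z^3-9\theta^2V-n)\,;\ \|Z\|\le r\big]\le1 .
\]
Since $|v_{ij}-pq|\le2|W_{ij}|$ and $\sum|W_{ij}|=o(n^2)$, we have
$\E V\le(p^3q^3+\eta+o(1))n^3/3$. Also, $V$ is a sum of $\binom n2$ independent
terms of size $O(n)$. By Hoeffding's inequality, $V\le(p^3q^3+3\eta)n^3/3$
except with probability $e^{-c_\eta n^2}$. Now apply Markov's inequality with
$\theta$ the smaller of $s/(6(p^3q^3+3\eta)n^3)$ and $\epsilon_0/(3r)$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:tri}}

Fix a small $\eta$, and then a much smaller $\epsilon$. Take a pair
$(\calC,W)$ from Proposition~\ref{prop:cover}. Write $W=W_1+W_2$, where $W_1$
is the spectral part with eigenvalues larger than $\epsilon h$ in modulus. Then
$\|W_1\|_1\le Mh/\epsilon$ and $\|W_2\|\le\epsilon h$. Expand
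\[
 \tr X^3=\tr W^3+3\tr(W^2Z)+3\tr(W_1Z^2)+3\tr(W_2Z^2)+\tr Z^3 .
\]
When $X\in\calC$ we have $\|Z\|\le4\epsilon h$, so the second and third terms
are at most $C\epsilon h^3$ in modulus.

The expression $\tr(W_2Z^2)$ is a quadratic form in the entries of $Z$ above
the diagonal. Its matrix has operator norm at most $2\epsilon h$ and Frobenius
norm at most $2\sqrt{Mn}\,h$. Since $W$ has zero diagonal, its mean under $Q_W$
is at most $n\sum_i|(W_2)_{ii}|\le n\|W_1\|_1=o(h^3)$ in modulus. By
Hanson--Wright,
\[
 Q_W\big(|\tr(W_2Z^2)|>\sqrt\epsilon\,h^3\big)\le2e^{-ch^2/\sqrt\epsilon}\le e^{-Mh^2}.
\]

Define $b=(-\tr W^3)_+/h^3$ and $a=(1-b-C\sqrt\epsilon)_+$, with $C$ large.
Suppose that $a>0$. Off the event just bounded, $X\in\calC$ and
$\tr X^3\le-(1-o(1))h^3$ imply $\tr Z^3\le-(a+\sqrt\epsilon)h^3$. Apply
Proposition~\ref{prop:bulk} with $r=4\epsilon h$ and
$s=(a+\sqrt\epsilon)h^3$. The second entry of the minimum exceeds $2Mh^2$ when
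$\epsilon$ is small. Together with (ii), this gives
\begin{equation}\label{eq:one-set}
 P\big(X\in\calC,\ \tr X^3\le-(1-o(1))h^3\big)
 \le e^{\,n-I(W)-(1-C\eta)a^2\Gamma}+3e^{-Mh^2}.
\end{equation}
This also holds when $a=0$, by (ii) alone. By the definition of $\gamma_3$ we
have $I(W)\ge\gamma_3b^{2/3}h^2$. Since $a+b\ge1-C\sqrt\epsilon$, it follows
that
\[
 I(W)+a^2\Gamma\ge(1-C\sqrt\epsilon)^2R .
\]
Sum~\eqref{eq:one-set} over the $e^{O(n)}=e^{o(R)}$ sets, and let
$\epsilon\to0$ and $\eta\to0$.

\section{Lower bound}

We use two reductions. First, let $Q$ be a law on graphs with relative entropy
$H$ with respect to $P$. If $Q(E)\to1$, then
\begin{equation}\label{eq:entropy}
 -\ln P(E)\le(1+o(1))(H+\ln2).
\end{equation}
Second, the number of edges need not be exactly $m$. Let $d_n\to\infty$ slowly,
and suppose that $E$ forces the number of edges to be within $d_nn$ of $m$.
Then $E$ has probability at least $P(E)$ under some $\calG(n,m')$ with
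$|m'-m|\le d_nn$. Adding or deleting $|m'-m|$ random edges produces
$\calG(n,m)$. This changes $\tau_k$ by $O(d_n/n)=o(t^k)$, and it changes
$\lambda_n(A)$ by at most $\sqrt{2d_nn}=o(h)$.

So it suffices to find a law $Q$, with the right relative entropy, under which
the graph has $m+O(n)$ edges and shows the required deviation with high
probability. We construct $Q$ for a deviation $(1+o(1))t^k$, or $(1+o(1))h$ for
the eigenvalue. Replacing $t$ by $(1+\eta)t$ then provides the necessary
margin.

\subsection{Planting a matrix}

Fix $\eta>0$ and $b\in(0,1]$. Choose a matrix $B$ whose ratio
in~\eqref{eq:gamma} is at most $(1+\eta)\gamma_k$. By continuity we may take
its entries in $(-p,q)$. Replace each entry of $B$ by a constant
$\ell\times\ell$ block, and pad with zeros to get an $n\times n$ matrix $W_0$.
Choose $\ell=\Theta(h)$ so that $\tr W_0^k\sim-bh^k$.

Let $\Pi=\mathrm{Id}-J/n$ and $W'=\Pi W_0\Pi$, so that $W'\one=0$. The entries
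of $W'-W_0$ are $O(t)$, and $\|W'-W_0\|_F=O(h\sqrt t)=o(h)$. Let $W$ be $W'$
with its diagonal set to zero. Its entries stay in a compact subset of
$(-p,q)$, and
\begin{equation}\label{eq:plant}
 \tr W^k\sim\tr (W')^k\sim-bh^k,\qquad
 I(W)\le(1+\eta+o(1))\gamma_kb^{2/k}h^2 .
\end{equation}

For Theorem~\ref{thm:long}, take $b=1$ and $Q=Q_W$, so that $H=I(W)$. The graph
has $m+O(n)$ edges. Because $W'\one=0$,
\[
 \E\tau_k=n^{-k}\tr(pJ+W')^k+O(1/n)=p^k-(1+o(1))t^k .
\]
One edge changes $\tau_k$ by $O(n^{-2})$, so its variance is $O(n^{-2})$. This
proves the lower bound for cycles.

For the eigenvalue, use $\gamma_\infty$ and choose $\ell$ so that
$\lambda_{\min}(W_0)\sim-h$. Under $Q_W$ we have $\|A-pJ-W'\|=O(\sqrt n)$, and
$\lambda_{\min}(pJ+W')=\lambda_{\min}(W')\sim-h$. This completes the proof of
Theorem~\ref{thm:long}.

\subsection{Tilting the bulk}

For Theorem~\ref{thm:tri}, pass to a subsequence along which
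$t^4n\to x\in[0,\infty]$. If $x=\infty$ then $R\sim\gamma_3h^2$, and the
preceding argument applies. Otherwise fix $b\in[0,1]$ with
$(1-b)^2\Gamma+\gamma_3b^{2/3}h^2\sim R$. Take $W$ as in~\eqref{eq:plant}, or
$W=0$ if $b=0$.

Attach independent uniform variables $U_e\in[0,1]$ to the pairs of vertices.
Define symmetric matrices with zero diagonal by setting, for $j<l$,
\[
 \Xi_{jl}=1_{\{U_{jl}<p\}}-p,\qquad
 S_{jl}=\sum_{i<j}\Xi_{ij}\Xi_{il},\qquad
 D_{jl}=-\kappa S_{jl}1_{\{|S_{jl}|\le n^{3/5}\}},
\]
where $\kappa=(1-b)t^3/(pq)^2=O(n^{-3/4})$. Put $Y=W+D$. Let $Q$ be the law of
the graph in which $e$ is an edge when $U_e<p+Y_e$.

In lexicographic order, $Y_e$ depends only on earlier variables $U_{e'}$. The
chain rule and the convexity of relative entropy give $H\le\E\sum_eI(Y_e)$.
Since $D_e=o(1)$ uniformly,
\[
 I(Y_e)=I(W_e)+I'(W_e)D_e+\Big(\frac1{2pq}+O(|W_e|)+o(1)\Big)D_e^2 .
\]
By Hoeffding's inequality, $\E D_e$ is smaller than any power of $n$. Also
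$\E D_{jl}^2\le\kappa^2(j-1)p^2q^2$ and $\sum|W_e|=o(n^2)$. Hence
\begin{equation}\label{eq:H}
 H\le I(W)+(1+o(1))\frac{\kappa^2pq\,n^3}{12}+o(1)\le(1+\eta+o(1))R .
\end{equation}

It remains to find the triangle density under $Q$. Write $X=N+Y$. The entries
of $N$ are bounded martingale differences in lexicographic order. We collect
four estimates.
\begin{itemize}
\item By the Azuma--Hoeffding inequality and a net of the sphere, the matrices
 $N$, $\Xi$ and the upper triangular part $\Xi_+$ of $\Xi$ have operator norm
 $O(\sqrt n)$.
\item With high probability $D=-\kappa S$. As $S$ is the off-diagonal part of
 $\Xi_+^T\Xi_+$, we get $\|D\|=O(\kappa n)=O(n^{1/4})$.
\item $\E\|D\|_F^2=O(\kappa^2n^3)=O(h^2)$, so $\|Y\|_F=O(h)$.
\item $\E(N_e-\Xi_e)^2\le\E|Y_e|$, so $\|N-\Xi\|_F=O(\sqrt{nh})$ and
 $\|N^2-\Xi^2\|_F=O(n\sqrt h)$.
\end{itemize}
Now expand
\[
 \tr X^3=\tr N^3+3\inr{N^2}Y+3\tr(NY^2)+\tr Y^3 .
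\]
Orthogonality of martingale differences shows that
$\tr N^3=6\sum_{i<j<l}N_{ij}N_{il}N_{jl}$ is $O(n^{3/2})$. The estimates above
give $\tr(NY^2)=O(\sqrt n\,h^2)$ and $\tr Y^3=\tr W^3+O(n^{1/4}h^2)$. They also
give $\inr{N^2}Y=\inr{\Xi^2}Y+O(nh^{3/2})$. All of these errors are $o(h^3)$,
because $h^3\gg n^2$.

Next, $\inr{\Xi^2}W$ has mean zero and variance $O(nh^2)$. The sum
$\inr{\Xi^2}S$ has mean $2p^2q^2\binom n3$ and variance $O(n^4)$. To see the
latter, note that it consists of products along $4$-cycles, which are
orthogonal for distinct cycles, and of terms $\Xi_{ij}^2\Xi_{il}^2$, of which
each pair affects $O(n)$. Therefore
\[
 \tr X^3=\tr W^3-\kappa p^2q^2n^3+o(h^3)=-(1+o(1))h^3 .
\]

Finally, $|X\one|=O(n)$ by the operator norm bounds and $W'\one=0$. Also
$\inr\one{X\one}=O(n)$, because $\sum_eN_e$ and $\sum_eS_e$ are centered with
variances $O(n^2)$ and $O(n^3)$. So the graph has $m+O(n)$ edges, and
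\[
 \tr(X+pJ)^3=\tr X^3+3p|X\one|^2+3p^2n\inr\one{X\one}+p^3n^3
 =p^3n^3-(1+o(1))h^3 .
\]
With~\eqref{eq:entropy} and~\eqref{eq:H}, this completes the proof
of~\eqref{eq:R}.

\section{The conditional spectrum}

We prove the rest of Theorem~\ref{thm:tri}. A value $b>0$ does better than
$b=0$ in~\eqref{eq:R} exactly when $b^{1/3}(2-b)\Gamma>\gamma_3h^2$. The
maximum of $b^{1/3}(2-b)$ is $3\cdot2^{-4/3}$, attained at $b=\frac12$. So the
limiting minimizer is $0$ when $x<x_c$, and we then set $b_*=0$. When $x>x_c$,
it is the number $b_*$ in the theorem. In both cases it is unique.

Compare~\eqref{eq:one-set} with the lower bound, letting $\epsilon$ and $\eta$
tend to zero slowly. With high conditional probability, $\|X-W\|=o(h)$ for a
matrix $W$ such that
\[
 I(W)+a^2\Gamma\le(1+o(1))R,\qquad a+b\ge1-o(1),\qquad
 I(W)\ge\gamma_3b^{2/3}h^2 .
\]
Uniqueness of the minimizer forces $b\to b_*$ and
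$I(W)/h^2\to\gamma_3b_*^{2/3}$. Hence
\[
 \|W\|_F^2\le\big(2\gamma_3b_*^{2/3}/L+o(1)\big)h^2,\qquad
 (-\tr W^3)_+=(b_*+o(1))h^3 .
\]
If $b_*=0$, this gives $\|W\|=o(h)$. If $b_*>0$, the inequality
$-\tr W^3\le-\lambda_{\min}(W)\|W\|_F^2$ gives $\lambda_{\min}(W)\le-ch$. If in
addition $p\ge\frac12$, then $2\gamma_3/L=1$. The same inequality then shows
that $\lambda_{\min}(W)\sim-b_*^{1/3}h$, which leaves only $o(h)$ for the other
eigenvalues. Weyl's inequality transfers these statements to $X$.

\section{Proof of Theorem~\ref{thm:const}}

Let $p<\frac12$, and put $\delta=q-p$ and
$\lambda=\ln(q/p)=2\tanh^{-1}\delta$. Expanding in powers of $\delta$,
\begin{equation}\label{eq:series}
 1-\frac1\rho=\sum_{j\ge1}\frac{2\delta^{2j}}{4j^2-1},\qquad
 \delta\lambda=\sum_{j\ge1}\frac{2\delta^{2j}}{2j-1}.
\end{equation}
In particular $\rho>1$. In this section we measure matrix entries in units of
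$\delta$. For $-p/\delta\le w\le q/\delta$, set
\[
 K(w)=\frac{I(\delta w)}{L\delta^2},\qquad K(W)=\sum_{i,j}K(W_{ij}).
\]
Then $K(w)\ge w^2$, $K(1)=1$, and $K(w)\sim\rho w^2$ as $w\to0$. The
infima~\eqref{eq:gamma} equal $L/2$ times the same infima with $K$ in place of
$I$.

\subsection{The hub}

Fix $0<\omega<1$ and let $\ell$ be large. Put $y=\sqrt\ell$ and
$x=y(1-\omega)/\sqrt\omega$. Consider the $(\ell+1)\times(\ell+1)$ matrix
\[
 W=\begin{pmatrix}-(x/\ell)J&\one\\ \one^T&0\end{pmatrix}.
\]
Since $x/\ell\to0$, we have $K(W)\sim\rho x^2+2y^2$. The non-zero eigenvalues
are $-\mu$ and $\omega\mu$, where $x=(1-\omega)\mu$ and $y^2=\omega\mu^2$. Thus
\[
 K(W)\sim\big(\rho(1-\omega)^2+2\omega\big)\mu^2,\qquad
 -\tr W^k=(1-\omega^k)\mu^k .
\]
This proves $\gamma_k\le\gamma_k^{\hub}$. Taking $\omega=1-\rho^{-1}$ gives
$\gamma_\infty\le\frac L2(2-\rho^{-1})$. The function minimized in
$\gamma_k^{\hub}$ equals $\rho$ at $\omega=0$ and has negative derivative
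there, so $\gamma_k^{\hub}<L\rho/2=1/(4pq)$. For $k=3$ it equals
$(\rho x^2+2y^2)/(x^3+3xy^2)^{2/3}$, which is smallest at $y^2=(\rho-1)x^2$.
This gives the stated value of $\gamma_3^{\hub}$.

\subsection{The smallest eigenvalue}

Let $g=\sqrt{1-\rho^{-1}}$. The dual of $K$ is a rescaled Bernoulli
cumulant-generating function:
\[
 K^*(x):=\sup_w\{2wx-K(w)\}
 =x+\frac1{\delta\lambda}\ln\frac{\cosh(\lambda(x-\frac12))}{\cosh(\lambda/2)} .
\]

\begin{lemma}\label{lem:dual}
For all $x\in\R$,
$\displaystyle\ x^2-K^*(x)\ge\frac{g^2x^2(1-x)^2}{(1+g|x|)^2}$.
\end{lemma}

\begin{proof}
Put $y=x(x-1)$. By the product formula for $\cosh$, the ratio of hyperbolic
cosines above equals $\prod_j(1+b_jy)$ for some $b_j>0$. Differentiating at
$y=0$ gives $\sum b_j=\delta\lambda$. So
\[
 x^2-K^*(x)=\frac1{\delta\lambda}\sum_j\big(b_jy-\ln(1+b_jy)\big).
\]
As $K^*(x)\sim x^2/\rho$ near $0$, we have $\sum b_j^2=2\delta\lambda g^2$. If
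$0\le x\le1$ then $y\le0$, and each summand is at least $b_j^2y^2/2$. This
proves the lemma on $[0,1]$. The left side is invariant under $x\mapsto1-x$, so
the case $x>1$ follows from the case $x<0$.

For $x=-s<0$, put $v=gs$. The claim becomes
\[
 K^*(-s)\le\frac{s^2}\rho\cdot\frac{1+2v/(1+g)}{(1+v)^2}.
\]
Both sides vanish at $s=0$ together with their first derivatives. Their second
derivatives in $s$ are, respectively,
\[
 \frac{2/\rho}{(\cosh\lambda s+\delta\sinh\lambda s)^2}
 \qquad\text{and}\qquad
 \frac2\rho\cdot\frac{1+dv}{(1+v)^4},\qquad d=\frac{4-2g}{1+g}.
\]
By~\eqref{eq:series}, $\delta\lambda\ge3g^2$ and
$\lambda^2\ge2\delta\lambda\ge6g^2$. Hence
\[
 (\cosh\lambda s+\delta\sinh\lambda s)^2
 \ge1+2\delta\lambda s+(\lambda s)^2+\tfrac13(\lambda s)^4
 \ge1+6gv+6v^2+12v^4 .
\]
Since $d\ge1$ and $d+6g\ge4$, the last polynomial times $1+dv$ is at least
$(1+v)^4$. So the second derivatives are ordered as required.
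\end{proof}

For a real vector $u$, split $|u|^2=\alpha+\beta$ by setting
\begin{equation}\label{eq:split}
 \alpha=\sum_i\frac{u_i^2}{1+u_i^2},\qquad\beta=\sum_i\frac{u_i^4}{1+u_i^2}.
\end{equation}
These are the masses carried by the small and the large coordinates. Apply
Lemma~\ref{lem:dual} with $x=-u_iu_j/g$, and use
$(1+|u_iu_j|)^2\le(1+u_i^2)(1+u_j^2)$:
\begin{align*}
 g^2\sum_{i,j}K^*(-u_iu_j/g)
 &\le|u|^4-\sum_{i,j}\frac{u_i^2u_j^2(g+u_iu_j)^2}{(1+u_i^2)(1+u_j^2)}\\
 &=|u|^4-g^2\alpha^2-2g\Big(\sum_i\frac{u_i^3}{1+u_i^2}\Big)^2-\beta^2
 \le\frac{|u|^4}{1+g^2}.
\end{align*}
The last step uses $g^2\alpha^2+\beta^2\ge g^2(\alpha+\beta)^2/(1+g^2)$.

Now suppose that $Wu=-\mu u$ with $\mu>0$, and scale $u$ so that
$|u|^2=g(1+g^2)\mu$. By the definition of $K^*$,
\[
 K(W)\ge\frac{2\mu|u|^2}g-\frac{|u|^4}{g^2(1+g^2)}=(2-\rho^{-1})\mu^2 .
\]
This proves (a). The lower bound in (b) follows, since
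$-\tr W^k\le|\lambda_{\min}(W)|^{k-2}\|W\|_F^2$ and $\|W\|_F^2\le K(W)$.

\subsection{Densities close to $\frac12$}

For (c) we must also account for the positive eigenvalue created by the hub.
In this subsection $\delta\to0$, and all estimates are uniform in $k$. Write
$\theta=\rho-1$ and $K(w)=w^2+\theta f(w)$, so that $f\ge0$. All entries
satisfy $|w|\le w_0:=q/\delta$. We have $\theta\sim\frac23\delta^2$, and hence
$\theta w_0\to0$. Since $I'''(0)=-\delta/(pq)^2$ and $I''''\ge32$, Taylor's
theorem gives
\begin{equation}\label{eq:taylor}
 f(w)\ge w^2-c_3w^3+\tfrac12w^4,\qquad\text{where }c_3=c_3(p)\to2 .
\end{equation}

Let $\varphi(\omega)=\rho(1-\omega)^2+2\omega=1+\omega^2+\theta(1-\omega)^2$.
Let $\omega_*\in(0,1)$ minimize $\varphi(\omega)/(1-\omega^k)^{2/k}$, and call
the minimum $\varphi_*$. We must show that $K(W)\ge\varphi_*(-\tr W^k)^{2/k}$
whenever $\tr W^k<0$. With $\Lambda=\varphi(\omega_*)/(1-\omega_*^k)$,
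stationarity reads
\begin{equation}\label{eq:stat}
 \theta(1-\omega_*)=\omega_*+\Lambda\omega_*^{k-1}.
\end{equation}
In particular $\omega_*<\theta$ and $\Lambda=1+O(\theta)$.

We set aside $\frac45\|W\|_F^2$ to pay for the remaining eigenvalues, and bound
the rest of the cost entry by entry. Define
\[
 K_1(w)=\tfrac15w^2+\theta f(w),\qquad c_1=\tfrac15+\theta,\qquad
 a=\frac1{80\theta},\qquad a_1=(1-\omega_*)a .
\]

\begin{lemma}\label{lem:point}
If $\delta$ is small enough, then for all admissible $w$, all $r\in\R$, all
$z\ge2|r|$ and all $|b|\le2a$,
\[
 (1+z+r^2)K_1(w)+2wr\big(c_1a_1+\tfrac15az+br^2\big)
 +r^2\big(c_1a_1^2+\tfrac15a^2z\big)\ge c_3\theta a_1^3r^3 .
\]
\end{lemma}

\begin{proof}
Put $v=a_1r$ and $\xi=w+v$. The left side equals
\[
 c_1\xi^2+\theta(f(w)-w^2)+z\big[\theta f(w)+\tfrac15(w+ar)^2\big]
 +r^2K_1(w)+2bwr^3 .
\]
Drop the non-negative terms $z\theta f(w)$ and $r^2K_1(w)$, use
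$z\ge2|r|\ge160\theta|v|$ and~\eqref{eq:taylor}, and divide by $\theta$. It
then suffices to show that
\[
 \frac{\xi^2}{5\theta}+\frac{w^4}2+32|v|(w+ar)^2
 \ge c_3(w^3+v^3)+C\theta|w||v|^3
\]
for an absolute constant $C$. We have $w^3+v^3=\xi^3-3\xi^2w+3\xi w^2$ and
$|v|^3\le4(|w|^3+|\xi|^3)$. Also $c_3\le3$ and
$9|\xi|w^2\le\frac14w^4+81\xi^2$. So the right side is at most
\[
 (3+4C\theta w_0)|\xi|^3+(9w_0+81)\xi^2+(\tfrac14+4C\theta)w^4
 \le4|\xi|^3+\frac{\xi^2}{10\theta}+\frac{w^4}2 .
\]
If $|\xi|\le1/(40\theta)$, then $4|\xi|^3\le\xi^2/(10\theta)$ and we are done.
Otherwise $|w|\le w_0\le|\xi|/4$. Then $|v|\ge3|\xi|/4$ and
$|w+ar|\ge|\xi|/2$, so $32|v|(w+ar)^2\ge6|\xi|^3$.
\end{proof}

Let $-\mu<0$ be the smallest eigenvalue of $W$, with eigenvector $u$. Write
$\max\{\lambda_{\max}(W),0\}=\omega_1\mu$, and let $\sigma^2\mu^2$ be the sum of
the squares of the other negative eigenvalues. Then
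\begin{equation}\label{eq:spec}
 \|W\|_F^2\ge(1+\omega_1^2+\sigma^2)\mu^2,\qquad
 -\tr W^k\le(1-\omega_1^k+\sigma^2)\mu^k .
\end{equation}
Scale $u$ so that $\alpha=\mu/a$ in~\eqref{eq:split}. This is possible because
$\alpha$ takes every value between $0$ and the size of the support of $u$,
while $\mu$ is at most $w_0$ times that size and $w_0<a$. Put
$\omega=\beta/\alpha$, and define vectors $x,y$ by
\[
 x_i=\frac{u_i}{1+u_i^2},\qquad y_i=\frac{u_i^3}{1+u_i^2}.
\]
Then $x+y=u$, $\inr xu=\alpha$ and $\inr yu=\beta$. With $T=\inr y{Wy}$, the
eigenvalue equation gives
\[
 \inr x{Wy}=-\mu\beta-T,\qquad\inr x{Wx}=-\mu(\alpha-\beta)+T .
\]
Decompose $y$ along $u$ and its orthogonal complement. Since $|y|^2\le\beta$,
\begin{equation}\label{eq:T}
 aT\le a\Big(-\frac{\mu\beta^2}{\alpha+\beta}
 +\omega_1\mu\frac{\alpha\beta}{\alpha+\beta}\Big)
 =\mu^2\frac{\omega(\omega_1-\omega)}{1+\omega}.
\end{equation}

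Define the convex function $\Phi(s)=\frac45s^2+\frac{2\Lambda}ks^k$ for
$s\ge0$. By~\eqref{eq:stat}, $\Phi'(\omega_*)=2c_1(1-\omega_*)-\frac25$. Set
\[
 s=\min\{\omega,\omega_*\},\qquad
 b'=\frac{(1+\omega)\Phi'(s)}{2\omega},\qquad
 b=b'a+\tfrac25a-c_1a_1 .
\]
Then $0\le b'\le(\frac45+\Lambda\theta)(1+\theta)\le1$, so $|b|\le2a$. Apply
Lemma~\ref{lem:point} with $w=W_{ij}$, $r=u_iu_j$ and $z=u_i^2+u_j^2$. Divide
by $1+z+r^2=(1+u_i^2)(1+u_j^2)$ and sum over $i,j$. The right side sums to a
non-negative multiple of $(\sum_iy_i)^2$. Therefore
\begin{align*}
 \sum_{i,j}K_1(W_{ij})
 &\ge-2c_1a_1\inr x{Wx}-\tfrac45a\inr x{Wy}-2bT
      -c_1a_1^2\alpha^2-\tfrac25a^2\alpha\beta\\
 &=\mu^2\big[c_1(1-\omega_*^2)-\Phi'(\omega_*)\omega\big]-2b'aT .
\end{align*}
Adding $\frac45\|W\|_F^2$ and using~\eqref{eq:spec} and~\eqref{eq:T},
\begin{equation}\label{eq:cost}
 \frac{K(W)}{\mu^2}\ge\tfrac45(1+\omega_1^2+\sigma^2)+c_1(1-\omega_*^2)
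 -\Phi'(\omega_*)\omega+\Phi'(s)(\omega-\omega_1).
\end{equation}
On the other hand, bound the concave function $r\mapsto r^{2/k}$ by its tangent
at $1-\omega_*^k$. With~\eqref{eq:spec}, this gives
\begin{equation}\label{eq:gain}
 \frac{\varphi_*(-\tr W^k)^{2/k}}{\mu^2}
 \le\varphi(\omega_*)+\frac{2\Lambda}k(\omega_*^k-\omega_1^k+\sigma^2).
\end{equation}
Note that $2\Lambda/k\le\frac45$, and that
\[
 \tfrac45+c_1(1-\omega_*^2)-\varphi(\omega_*)
 =\omega_*\Phi'(\omega_*)-\tfrac45\omega_*^2 .
\]
So the right side of~\eqref{eq:cost} exceeds that of~\eqref{eq:gain} by at
least
\[
 \Phi(\omega_1)+\Phi'(s)(\omega-\omega_1)-\Phi(\omega_*)
 -\Phi'(\omega_*)(\omega-\omega_*).
\]
By convexity, the sum of the first two terms is at least
$\Phi(s)+\Phi'(s)(\omega-s)$. If $s=\omega_*$, the whole expression is therefore
non-negative. If $s=\omega$, it is at least
$\Phi(\omega)-\Phi(\omega_*)-\Phi'(\omega_*)(\omega-\omega_*)\ge0$. This proves
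(c), and completes the proof of Theorem~\ref{thm:const}.

\end{document}
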